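# A short proof that a uniform structure forces α = 0 for classical parameters with q ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a distance-regular graph with classical parameters $(D,q,\alpha,\beta)$, where $D\ge4$ and $q\ge2$. Suppose that Γ supports a uniform structure and that its irreducible Terwilliger modules with endpoint 1 are thin. Fernández, Maleki, Miklavič and Monzillo proved that either $\alpha=0$ or the parameters lie in one exceptional family. We give a short linear-algebra proof of the stronger statement that $\alpha=0$ always. An appendix shows that the thinness hypothesis can also be dropped.

## 1. Introduction

Let Γ be a distance-regular graph with vertex set $X$, distance $\partial$, diameter $D\ge4$, distance matrices $A_i$ and adjacency matrix $A=A_1$. Write $\Gamma_i(y)$ for the set of vertices at distance $i$ from $y$. Throughout, Γ has classical parameters $(D,q,\alpha,\beta)$ with $q\ge2$. That is,

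$$c_i=[i]\,(1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]),\qquad [i]=\frac{q^i-1}{q-1}.$$

The valency is $k=b_0$, and $q$ is an integer [1, Proposition 6.2.1].

Fix a vertex $x$. Let $V=\mathbb C^X$, with standard basis $\{\hat y\}_{y\in X}$. Let $V_i$ (*level* $i$) be the space of vectors supported on $\Gamma_i(x)$, and let $E_i^*$ be the coordinate projection onto it. We write $v_i=E_i^*v$. Decompose $A=L+F+R$, where $L$ lowers the level by one, $F$ preserves it, and $R=L^{\top}$ raises it by one.

A *module* is a subspace $W\subseteq V$ invariant under $A$ and all $E_i^*$. Its *endpoint* is the least $i$ with $E_i^*W\ne0$. It is *thin* if $\dim E_i^*W\le1$ for all $i$.

The graph *supports a uniform structure* with respect to $x$ [3, 5, 8] if there are scalars $e_i^-,e_i^+,f_i$, with $e_1^-=e_D^+=0$, such that

$$e_i^-RL^2+LRL+e_i^+L^2R=f_iL\quad\text{on }V_i\qquad(1\le i\le D),\tag{1}$$

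and the tridiagonal matrix with $i$-th row $(\dots,e_i^-,1,e_i^+,\dots)$ has two properties:

- its principal submatrices on consecutive indices are nonsingular;
- its subdiagonal or its superdiagonal has no zero entry.

**Previous results.** Uniform structures were introduced by Terwilliger [8]. Worawannotai [12] showed that the dual polar graphs, which have $\alpha=0$, support one. Fernández, Maleki, Miklavič and Monzillo treated $q\le1$ in [3]. For $q\ge2$, the best result known to me is their main theorem [2, Theorem 8.3]. It says that a non-bipartite Γ satisfying the hypotheses of Theorem 1 below has either $\alpha=0$, or

$$\alpha=q,\qquad \beta=q^2[D],\qquad D\equiv0\pmod 6 .$$

Their proof shows that the local graph is strongly regular, computes its parameters, and applies Neumaier's claw bound [6] to get $\alpha\in\{q,q+1\}$. It then tests the integrality of intersection numbers and eigenvalue multiplicities in a series of cases on $D$ and $q$. I know of no other proof.

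**What is new.** We prove the following, which contains their theorem and removes its exceptional case.

> **Theorem 1.** Let Γ be a distance-regular graph with classical parameters $(D,q,\alpha,\beta)$, where $D\ge4$ and $q\ge2$. Suppose that Γ supports a uniform structure with respect to $x$, and that every irreducible module with endpoint 1 is thin. Then $\alpha=0$.

The new idea is to write down an eigenvector of $A$ that vanishes on $x$ and all its neighbours. At the last level, relation (1) has only two free coefficients, and this eigenvector gives a third, incompatible equation for them. The proof uses no theory of strongly regular graphs, no claw bound, no multiplicity formulas and no divisibility analysis.

The proof is in Section 3. It rests on two standard facts recalled in Section 2, and uses no result of [2] or [3]. The appendices are optional. Appendix A derives the second fact from the first, and Appendix B removes the thinness hypothesis. We do not address the conjecture in [2] that no graph at all has the exceptional parameters.

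## 2. Standard facts

Since $c_2=(q+1)(1+\alpha)$, the number $\alpha(q+1)$ is an integer. Since $c_3=[3](1+\alpha(q+1))>0$, it follows that $\alpha\ge0$. Also $\beta>\alpha$, because $b_1>0$.

### The balanced set condition

**Fact A** ([1, Corollary 8.4.2]; [7, Theorem 1.1], [10, Theorem 3.3]). *The number $\theta=b_1/q-1$ is an eigenvalue of $A$. The orthogonal projection onto its eigenspace is a positive multiple of the matrix*

$$G=\big(u_{\partial(y,z)}\big)_{y,z\in X},\qquad u_i=1-\delta(1-q^{-i}),$$

*for some real $\delta\neq0$. The graph is $Q$-polynomial with respect to $\theta$. Consequently, if $Av=\theta v$ and $\partial(x,z)=\ell\ge1$, then for all $j$,*

$$\sum_{y\in\Gamma_1(z)\cap\Gamma_j(x)}v(y)-\sum_{y\in\Gamma_1(x)\cap\Gamma_j(z)}v(y)=|\Gamma_1(z)\cap\Gamma_j(x)|\,\frac{u_1-u_j}{u_0-u_\ell}\,\big(v(z)-v(x)\big).$$

Take $(\ell,j)=(i,i+1)$ and $(\ell,j)=(i+1,i)$. If $Av=\theta v$ and $v(x)=0$, we obtain, for $1\le i\le D-1$,

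$$Lv_{i+1}=E_i^*A_{i+1}v_1+\frac{b_i}{q}\,v_i,\qquad Rv_i=E_{i+1}^*A_iv_1+q[i-1](1+\alpha[i])\,v_{i+1}.\tag{2}$$

Let $U$ be the space of vectors in $V_1$ whose entries sum to zero. Suppose $w\in U$ and $(F+I)w=\xi w$. Then $E_1^*A_2w=-\xi w$, so

$$E_1^*Gw=\big(u_0+(\xi-1)u_1-\xi u_2\big)w=(u_1-u_2)(q+\xi)\,w.$$

Since $G$ is positive semidefinite,

$$\xi=-q\ \Longrightarrow\ Gw=0.\tag{3}$$

### Ladders and thin modules

A *ladder* on levels $r,\dots,m$ is a sequence of nonzero vectors $g_i\in V_i$ $(r\le i\le m)$ such that:

- $Lg_r=0$ and $Rg_m=0$;
- for $r\le i<m$, the vectors $Rg_i$ and $Lg_{i+1}$ are nonzero multiples of $g_{i+1}$ and $g_i$, respectively.

Its *weights* $\omega_i$ are defined by $LRg_i=\omega_ig_i$. Thus $\omega_m=0$. Putting $\omega_{r-1}=0$, we also have $RLg_i=\omega_{i-1}g_i$.

Every thin irreducible module is spanned by a ladder. The unique irreducible module with endpoint 0 is spanned by the characteristic vectors of the sets $\Gamma_i(x)$. These form the *trivial ladder*, on levels $0,\dots,D$, with weights $b_ic_{i+1}$.

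The *type* of a thin irreducible module $W$ with endpoint 1 is the eigenvalue of $F+I$ on the line $E_1^*W\subseteq U$. The following description of these modules is also the starting point of [2].

**Fact B** ([9, Corollary 4.12], [4, Section 10], [11, Sections 11 and 13]). *Suppose $\alpha>0$, and put*

$$s=\beta-\alpha>0,\qquad t=\alpha([D]-1)>0.$$

*Every thin irreducible module with endpoint 1 is described by one row of this table.*

| type | levels | weight $\omega_i$ for $1\le i\le D-1$ |
|---|---|---|
| $-q$ | $1,\dots,D-1$ | $[i]\,(1+\alpha[i-1])\,([D]-[i+1])\,(\beta-\alpha[i+1])$ |
| $s$ | $1,\dots,D-1$ | $[i]\,(1+\alpha[i])\,([D]-[i+1])\,(\beta-\alpha[i])$ |
| $0$ | $1,\dots,D$ | $[i]\,(1+\alpha[i-1])\,([D]-[i])\,(\beta-\alpha[i])$ |
| $t$, with $t\ne s$ | $1,\dots,D$ | $[i]\,(1+\alpha[i])\,([D]-[i])\,(\beta-\alpha[i+1])$ |

## 3. Proof of Theorem 1

Suppose, for a contradiction, that $\alpha>0$.

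Apply (1) to the vector $g_i$ of a ladder on levels $r,\dots,m$. For $i>r$ we have $Lg_i\neq0$, so

$$e_i^-\omega_{i-2}+\omega_{i-1}+e_i^+\omega_i=f_i\qquad(r<i\le m).\tag{4}$$

By the definition of a uniform structure, this linear system in $\omega_r,\dots,\omega_{m-1}$ is nonsingular. Hence *ladders on the same levels have the same weights*, as observed by Terwilliger [8].

Write $V$ as an orthogonal direct sum of irreducible modules. Then $U$ is the direct sum of the lines $E_1^*W$, where $W$ runs over the summands with endpoint 1. So the types of these summands are the eigenvalues of $F+I$ on $U$.

### Step 1. The types that occur are exactly $-q$ and $t$, and $t\ne s$.

This conclusion, and the idea of comparing modules on the same levels, appear in [2, Section 6]. A trace count gives a quick route to it.

On $V_1$, the matrix $F+I$ is a symmetric $k\times k$ zero-one matrix with unit diagonal and row sums $k-b_1$. On $U$, its trace is therefore $b_1$, and the trace of its square is $b_1(k-b_1)$. Summing over the types $\xi$ with multiplicity gives

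$$\sum\xi=b_1>0,\qquad \sum\xi\,(k-b_1-\xi)=0.$$

By the first sum, some type is positive. Since $k-b_1=s+t+\alpha$, each positive type contributes a positive term to the second sum. So type $-q$ occurs too.

A module of type $s$ would have the same weight $\omega_1$ as one of type $-q$. This would give $\beta-\alpha[2]=(1+\alpha)s$, which is false because the left side is less than $s$. Hence the positive type is $t$, and $t\ne s$.

A module of type $0$ would have the same weights $\omega_1,\omega_2$ as one of type $t$. The quadratic polynomial $(1+\alpha\zeta)(\beta-\alpha-\alpha q\zeta)$ would then take the same value at the three points $\zeta=[0],[1],[2]$, which is impossible.

### Step 2. There is a vector $v$ with $Av=\theta v$, $v_0=v_1=0$ and $v_2\ne0$.

We first show that

$$q(1+\alpha)\,(Gw)_2=R\,(Gw)_1\qquad\text{for all }w\in U.\tag{5}$$

By linearity, Step 1 and (3), we may assume that $w$ lies in a module $W$ of type $t$. Then $g=Gw$ lies in $W$, since $G$ is a polynomial in $A$. By (2) we have $qLg_2=(b_1-qt)g_1$. Applying $R$ gives $q\omega_1g_2=(b_1-qt)Rg_1$. The table gives $\omega_1=(1+\alpha)(b_1-qt)\ne0$, and (5) follows.

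Now pick $z\in\Gamma_2(x)$ and put

$$h=q(1+\alpha)\hat z-L\hat z,\qquad v=Gh-(Gh)(x)\,G\hat x .$$

Then $Av=\theta v$ and $v(x)=0$. For $w\in U$ we have $(Gw)(x)=0$, so (5) gives

$$v^{\top}w=h^{\top}Gw=q(1+\alpha)(Gw)(z)-(RGw)(z)=0 .$$

Thus $v$ is constant on $\Gamma_1(x)$. Its sum over $\Gamma_1(x)$ is $\theta v(x)=0$, so $v_1=0$.

The vector $L\hat z$ is the characteristic vector of the $c_2$ common neighbours of $x$ and $z$. Therefore

$$(Gh)(z)=q(1+\alpha)-c_2u_1,\qquad (Gh)(x)=q(1+\alpha)u_2-c_2u_1.$$

Using $c_2=(q+1)(1+\alpha)$ and the formula for $u_i$, we get

$$v(z)=(1+\alpha)(1-u_2)\big(q(1+u_2)-(q+1)u_1\big)=(1+\alpha)(1-u_2)(q-1)\ne0 .$$

### Step 3. The relation at level $D$ fails.

Since $v_1=0$, equations (2) read

$$Lv_{i+1}=\frac{b_i}{q}\,v_i,\qquad Rv_i=q[i-1](1+\alpha[i])\,v_{i+1}.$$

As $v_2\ne0$, the first equation shows that $v_2,\dots,v_D$ are all nonzero. So these vectors form a ladder.

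We now have three ladders that reach level $D$: the trivial ladder, a ladder of type $t$, and $v_2,\dots,v_D$. For $2\le i\le D-1$, their weights are $(1+\alpha[i])([D]-[i])$ multiplied respectively by

$$[i+1]\,(\beta-\alpha[i]),\qquad [i]\,(\beta-\alpha[i+1]),\qquad [i-1]\,(\beta-\alpha[i]).$$

Put $n_i=q^{i-1}(1+\alpha[i])([D]-[i])>0$. The first weight exceeds the second by $q\beta\,n_i$, and exceeds the third by $(q+1)(\beta-\alpha[i])\,n_i$.

By (4), all three ladders satisfy $e_D^-\omega_{D-2}+\omega_{D-1}=f_D$. Taking differences, we obtain

$$e_D^-n_{D-2}+n_{D-1}=0,$$

$$e_D^-n_{D-2}\,(\beta-\alpha[D-2])+n_{D-1}\,(\beta-\alpha[D-1])=0 .$$

Eliminating $e_D^-$ gives $\alpha\,q^{D-2}\,n_{D-1}=0$, a contradiction. Hence $\alpha=0$. ∎

## Appendix A. Fact B follows from Fact A

Fact B is a published result. We include a direct derivation so that the table can be checked without the sources.

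Let $\alpha>0$, and let $0\ne w\in U$ satisfy $(F+I)w=\xi w$. Put $\lambda=q+\xi$ and, for $1\le i\le D$,

$$P_i=E_i^*A_{i-1}w,\qquad M_i=E_i^*A_{i+1}w,\qquad Y_i=qP_i-M_i .$$

Thus $P_1=w$, $M_1=-\xi w$, $Y_1=\lambda w$ and $M_D=0$. Counting neighbours gives, for $1\le i\le D-1$,

$$RP_i=c_iP_{i+1},\qquad LM_{i+1}=b_{i+1}M_i.\tag{6}$$

Since the entries of $w$ sum to zero, $E_i^*A_iw=-P_i-M_i$. Hence $(Gw)_i=\delta(q-1)q^{-i-1}Y_i$, and (2) applied to $Gw$ becomes

$$LY_{i+1}=\lambda q^iM_i+b_iY_i,\qquad RY_i=\lambda q^{i-1}P_{i+1}+[i-1](1+\alpha[i])\,Y_{i+1}.\tag{7}$$

So far thinness has not been used. Now let $w$ lie in a thin irreducible module $W$ with endpoint 1, so that $P_i$ spans $E_i^*W$. It suffices to prove $LRP_i=\omega_iP_i$ with $\xi$ and $\omega_i$ as in the table. The levels then follow from $c_i^2\|P_{i+1}\|^2=\omega_i\|P_i\|^2$ and $\beta-\alpha[D]=s-t$.

**If $\xi=-q$,** then $M_i=qP_i$ by (3). So (6) gives $\omega_i=c_ib_{i+1}$.

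**If $\xi=0$,** then $M_1=0$. As $L$ is injective on $E_i^*W$ for $i\ge2$, all $M_i$ vanish by (6). So (7) gives $\omega_i=c_ib_i$.

**Otherwise $\xi\lambda\neq0$.** By (6), the vectors $M_1,\dots,M_{D-1}$ are nonzero, and hence so are $P_1,\dots,P_{D-1}$. There are scalars $\sigma,\rho$ such that

$$(1+\alpha[i-1])\,Y_i=(\lambda+\sigma[i-1])\,P_i\qquad(1\le i\le D),\tag{8}$$

$$b_iY_i=\lambda([i]-\rho)\,M_i\qquad(1\le i\le D-1).\tag{9}$$

Indeed, (8) holds for $i=1$, and thinness lets us choose $\sigma$ so that it holds for $i=2$. For $i\ge2$, applying $R$ and using (6) and (7) takes it from $i$ to $i+1$. Likewise, choose $\rho$ so that (9) holds for $i=D-1$. Applying $L$ takes it from $i+1$ to $i$. From (7) and (9),

$$LY_{i+1}=\lambda([i+1]-\rho)\,M_i\qquad(1\le i\le D-1).\tag{10}$$

Put $\varphi(\zeta)=\lambda+\sigma(\zeta-1)/q$ and $\psi(\zeta)=q+\alpha(\zeta-1)-\varphi(\zeta)$. By (8),

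$$(1+\alpha[i-1])Y_i=\varphi([i])P_i,\qquad (1+\alpha[i-1])M_i=\psi([i])P_i.$$

So (9) says that

$$([D]-\zeta)(\beta-\alpha\zeta)\,\varphi(\zeta)=\lambda(\zeta-\rho)\,\psi(\zeta)$$

for $\zeta=[1],\dots,[D-1]$. This also holds for $\zeta=[D]$. For if $P_D\ne0$, then $M_D=0$ gives $\psi([D])=0$. If $P_D=0$, then $Y_D=0$, and (10) gives $\rho=[D]$.

Both sides have degree at most 3 and agree at $D\ge4$ points, so they are equal as polynomials. The right side has degree at most 2 and $\alpha\ne0$, so $\varphi$ is the constant $\lambda$. Therefore

$$([D]-\zeta)(\beta-\alpha\zeta)=(\rho-\zeta)(\xi+\alpha-\alpha\zeta).$$

Comparing roots gives $(\xi,\rho)=(s,[D])$ or $(\xi,\rho)=(t,\beta/\alpha)$. Finally, (6) and (10) give

$$\omega_i=[i]\,(1+\alpha[i])\,(\rho-[i+1])\,(\xi+\alpha-\alpha[i]),$$

which yields the two remaining rows. ∎

## Appendix B. The thinness hypothesis can be dropped

> **Theorem 2.** If a distance-regular graph with classical parameters $(D,q,\alpha,\beta)$, $D\ge4$, $q\ge2$, supports a uniform structure with respect to some vertex, then $\alpha=0$.

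Here we use one more published result [8, Theorem 2.5]. Given a uniform structure, the irreducible modules of the algebra generated by $L$, $R$ and the $E_i^*$ are thin. In other words, $V$ is a direct sum of subspaces spanned by ladders.

*Proof.* Suppose $\alpha>0$, and let $W$ be an irreducible module with endpoint 1. By Theorem 1 it suffices to show that $W$ is thin. Choose an eigenvector $w$ of $F$ in $E_1^*W\subseteq U$, and use the notation of Appendix A. By (6) and (7),

$$LP_{i+1}=b_iP_i+q^{i-1}\varepsilon_iM_i,\qquad \varepsilon_i=\lambda-\beta-\alpha\big([D]-[i]-[i+1]\big).\tag{11}$$

Equations (6) and (11) show that $w$ is an eigenvector of every $L^jR^j$.

Decompose $w$ along a direct sum of ladders. Each nonzero component is killed by $L$, so it lies at the bottom of its ladder. Each has the same eigenvalue as $w$ under $L^jR^j$, and this eigenvalue is the product $\omega_1\cdots\omega_j$ of weights of that ladder (zero beyond its top). So these ladders all have the same levels and weights. Hence $LP_{i+1}\in\mathbb CP_i$, and (11) gives $\varepsilon_iM_i\in\mathbb CP_i$ for $1\le i\le D-1$.

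If $\varepsilon_2\ne0$, then $M_2\in\mathbb CP_2$. If $\varepsilon_2=0$, then $\varepsilon_3\ne0$ because $\alpha\neq0$. In that case $M_3\in\mathbb CP_3$, and again $M_2=b_3^{-1}LM_3\in\mathbb CP_2$. By induction, the second equation of (7) now gives $Y_i,M_i\in\mathbb CP_i$ for all $i$.

The only possibly nonzero components of $A_jw$ are $P_{j+1}$, $-P_j-M_j$ and $M_{j-1}$, where terms with an index outside $1,\dots,D$ are zero. So $A_jw$ equals $P_{j+1}$ plus a combination of earlier $P_i$. It follows that

$$\operatorname{span}\{A_0w,\dots,A_Dw\}=\operatorname{span}\{P_1,\dots,P_D\}.$$

The left side is invariant under $A$, and the right side under every $E_i^*$. This space is therefore a nonzero thin submodule of $W$, so it equals $W$. ∎
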